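\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\WL}[1]{\ensuremath{#1\text{-}\mathrm{WL}}}
\newcommand{\AIG}{\mathit{AIG}}
\newcommand{\ID}{\mathit{ID}}
\newcommand{\IR}{\mathit{IR}}
\newcommand{\rs}{\mathit{rs}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}

\title{Tight Bounds on the Weisfeiler-Leman Invariance\\ of Triangle Packing and Domination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
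We determine how much a packing or covering number can differ on two $n$-vertex
graphs that the $k$-dimensional Weisfeiler-Leman algorithm does not distinguish.

For the number of edge-disjoint triangles, the largest difference is $n^{2-o(1)}/k$
for all $k$ from $2$ to $\Omega(n)$. For fixed $k$ we show more: this difference and
the additive integrality gap of fractional triangle packing are both given, up to
lower-order factors in the density, by the extremal function of the
Ruzsa-Szemer\'edi $(6,3)$-problem. Thus Weisfeiler-Leman invariance yields an
essentially tight lower bound on the additive gap. The largest ratio of triangle
packing numbers stays bounded away from $1$ up to linear $k$, but as $k$ grows it
falls from the integrality gap $2$ to at most $3/2+o(1)$.

For the domination number, the largest ratio is $\ln(n/k)-O(\ln\ln(n/k))$ for all $k$.
In particular, Feige's threshold $\ln n$ holds unconditionally for fixed-point logic
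with counting. These results answer questions of Arvind, Fuhlbr\"uck, K\"obler, and
Verbitsky.
\end{abstract}

\section{Introduction}\label{s:intro}

The $k$-dimensional Weisfeiler-Leman algorithm (\WL k) computes a canonical coloring
of the $k$-tuples of vertices of a graph. We write $G\equiv_k H$ if it does not tell
$G$ from $H$. Every parameter definable in fixed-point logic with counting (FPC) takes
equal values on such graphs once $k$ is large enough \cite{Otto}, and this includes the
optima of natural linear programs. Hence, the amount by which a hard parameter varies
within a class of $\equiv_k$ is an unconditional limit on how well all these
algorithms can approximate it.

\paragraph{\textbf{Invariance gaps and integrality gaps.}}

Arvind, Fuhlbr\"uck, K\"obler, and Verbitsky \cite{AFKV} turned this observation into a
method for bounding integrality gaps. If the LP relaxation of a parameter is
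\WL k-invariant, then its gap is at least the \emph{invariance ratio} of the parameter,
that is, the largest quotient of its values on two \WL k-equivalent graphs. In the same
way, the additive gap is at least the \emph{invariance difference}. They applied the
method to the number $\rho$ of edge-disjoint triangles and to the domination number
$\gamma$, and they raised three questions.
\begin{enumerate}
\item What is the invariance difference of $\rho$, and does it give a tight bound on the
additive integrality gap?
\item Are there lower bounds on the invariance ratios of Triangle Packing and Dominating
Set that hold in every dimension?
\item How close, in general, is the invariance ratio to the integrality gap?
\end{enumerate}
We answer the first two questions, and we address the third for $\rho$ and~$\gamma$.

\paragraph{\textbf{The additive gap of triangle packing.}}

Let $\AIG(n)$ be the maximum of $\rho_f(G)-\rho(G)$ over $n$-vertex graphs, where $\rho_f$
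is the fractional version of $\rho$. Let $\ID_k(n)$ be the maximum of $|\rho(G)-\rho(H)|$
over $n$-vertex graphs $G\equiv_kH$. Haxell and R\"odl \cite{HaxellR} proved that
$\AIG(n)=o(n^2)$. Yuster \cite{Yuster} gave the lower bound $\AIG(n)=\Omega(n^{1.5})$,
and it is shown in \cite{AFKV} that $\ID_2(n)=\Omega(n^{1.25})$. Neither exponent is
tight: we prove that
\[
\ID_k(n)=n^{2-o(1)}/k\qquad\text{uniformly for }2\le k\le cn,
\]
where $c>0$ is a constant (Theorem~\ref{thm:diff}).

For fixed $k$, the whole content of the Haxell-R\"odl theorem lies in the factor
$n^{-o(1)}$, and our main result identifies this factor. Let $\rs(n)$ be the largest
number of triangles in an $n$-vertex graph where every edge lies in exactly one triangle.
The $(6,3)$-theorem of Ruzsa and Szemer\'edi \cite{RuzsaS} says that $\rs(n)=o(n^2)$.
For a function $h$, write
\[
\widehat h(n)=\sup_{N\ge n}h(N)/N^2
\]
for the rate at which $h(n)/n^2$ tends to zero. We show (Theorem~\ref{thm:main}) that,
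for each fixed $k\ge2$,
\begin{equation}\label{eq:main}
\Omega\big(\widehat{\rs}(n)\big)\le\widehat{\ID}_k(n)\le\widehat{\AIG}(n)\le
\widehat{\rs}(n)^{1-o(1)}.
\end{equation}
The true order of $\rs(n)$ is a famous open problem; the known bounds on $\widehat{\rs}(n)$
are $e^{-O(\sqrt{\log n})}$ and $2^{-\Omega(\log^*n)}$. Whatever the answer is,
(\ref{eq:main}) says that the invariance method is essentially tight, and that no fixed
dimension of the algorithm does essentially better than the basic LP.

The main step is the last inequality. The LP optimum can be rounded if it is spread over
many triangles. If it cannot be spread, we turn a dual solution into an unweighted graph
that has many edge-disjoint triangles but few triangles on each edge. The density lost in
this transformation is only a constant factor.

\paragraph{\textbf{Invariance ratios.}}

Let $\IR_k(n)$ be the maximum of $\gamma(G)/\gamma(H)$ over $n$-vertex graphs
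$G\equiv_kH$. The case $k=1$ was treated in \cite{AFKV}. Very recently, Pikhurko and
Verbitsky \cite{PV} proved $\IR_k(n)\ge\big(\frac1{k(k+1)}-o(1)\big)\log_2n$ for fixed $k\ge2$.
We obtain (Theorem~\ref{thm:dom})
\[
\ln(n/k)-O(\ln\ln(n/k))\le\IR_k(n)\le\ln(n/k)+2
\]
for all $k\le n/3$. So, for $k=n^{o(1)}$, the invariance ratio is asymptotically equal to the
integrality gap, which is at most $1+\ln n$ \cite{Lovasz}.

Triangle packing behaves differently. Its invariance ratio is at least $1+c$ even for
$k=\Omega(n)$, in both the edge-disjoint and the vertex-disjoint version
(Theorem~\ref{thm:lower}). On the other hand, the invariance ratio of $\rho$, which for
$k=2$ equals the integrality gap $2$ \cite{AFKV}, is at most $3/2+O(1/\log k)$
(Theorem~\ref{thm:upper}).

\paragraph{\textbf{Related work.}}

The study of inapproximability in FPC was begun by Atserias and Dawar \cite{AtseriasD}.
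Like theirs, our equivalent graphs come from twisted linear systems, an idea going back to
\cite{CFI,AtseriasBD}. The random systems that we use resemble those in the Lasserre lower
bounds of \cite{Schoenebeck,Tulsiani}, and the reduction to Dominating Set uses Feige's
partition systems \cite{Feige}. Approximating $\gamma$ within $(1-\varepsilon)\ln n$ is
NP-hard \cite{DinurS}.

The proofs of the Haxell-R\"odl theorem in \cite{HaxellR,Yuster} comb the regularity
lemma with the R\"odl nibble \cite{Rodl}. We keep the nibble, in the fractional form due to
Kahn \cite{Kahn}, and do not use regularity. Encoding edge weights in vertex names, as we do
in Lemma~\ref{lem:lift}, is a familiar device in algorithms for weighted triangle problems.
The vertex sampling in Lemma~\ref{lem:sample} follows Fox and Zhao \cite{FoxZ}, who compared
the $(6,3)$-theorem with the triangle removal lemma.

The upper bound $\ID_k(n)=O(n^2\log n/k)$ is a consequence of the edit distance bound of
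Dahan, Grohe, Neuen, and Novotn\'y \cite{DGNN}; we include a short proof. The ratio
$3/2+\varepsilon$ is that of the local search algorithm of Hurkens and Schrijver
\cite{HurkensS}, later improved to $4/3+\varepsilon$ by Cygan \cite{Cygan}. Chan and Lau
\cite{ChanL} used local search arguments to analyze LP relaxations of Set Packing.

\section{The Weisfeiler-Leman algorithm: Games, types, and notation}\label{s:prelim}

Graphs are finite and simple. By \cite{CFI,Hella}, the following are equivalent:
$G\equiv_kH$; the graphs satisfy the same sentences of the counting logic $C^{k+1}$;
Duplicator wins the \emph{bijection game} on $G$ and $H$ with $k+1$ pairs of pebbles. In a
round of this game, Spoiler lifts one pair. Duplicator names a bijection $V(G)\to V(H)$ that
respects the pairs left on the board, and Spoiler puts the lifted pair on some vertex and its
image. Duplicator wins if the pebbles always define a partial isomorphism, which must
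preserve vertex colors if there are any. Forgetting the colors, or adding equally many
isolated vertices to both graphs, preserves equivalence.

The \emph{type} of a tuple of at most $k$ vertices is the set of $C^{k+1}$-formulas that it
satisfies. If $G\equiv_kH$, then each type occurs equally often in $G$ and $H$. Moreover, the
type of a tuple determines the number of its extensions of any given type.

A \emph{fractional matching} of a hypergraph is a nonnegative weighting $x$ of the hyperedges
such that the \emph{load} of each vertex, that is, the total weight of the hyperedges
containing it, is at most $1$. Its total weight is $|x|$. The largest size of a matching is
denoted by $\nu$. A \emph{packing} in $G$ is a set of edge-disjoint triangles, or a matching
in the hypergraph on $E(G)$ formed by the triangles. The integral and fractional matching
numbers of this hypergraph are $\rho(G)$ and $\rho_f(G)$. We write $\pi(G)$ for the largest
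number of vertex-disjoint triangles.

The parameter $\rho_f$ is \WL2-invariant \cite[Theorem 4.6]{AFKV}, and the fractional
domination number $\gamma_f$ is \WL1-invariant \cite{Rubalcaba}. If $G\equiv_2H$, then
$\rho(G)\le\rho_f(G)=\rho_f(H)$, and hence
\begin{equation}\label{eq:IDAIG}
\ID_k(n)\le\AIG(n)\qquad\text{for }k\ge2.
\end{equation}
Constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute unless $k$ is declared fixed.

\section{Getting started: Ruzsa-Szemer\'edi graphs}\label{s:start}

Call a graph \emph{locally linear} if each of its edges lies in exactly one triangle.
We use the known bounds \cite{RuzsaS,Behrend,Fox}
\begin{equation}\label{eq:rs}
n^2e^{-O(\sqrt{\ln n})}\le\rs(n)\le n^22^{-\Omega(\log^*n)}\qquad(n\ge3).
\end{equation}

A \emph{$3$-colored} graph is a graph with a fixed proper coloring by $\bZ_3$. For
$3$-colored $B$ and $X$, let $B\otimes X$ be the graph whose vertices are the pairs $(b,x)$ of
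vertices of equal color, two pairs being adjacent if they are adjacent in both coordinates.

\begin{lemma}\label{lem:product}
Let $B,X,Y$ be $3$-colored, and let $B$ be locally linear with $t$ triangles.
\begin{enumerate}
\item $\rho(B\otimes X)=t\,\rho(X)$ and $\rho_f(B\otimes X)=t\,\rho_f(X)$. If $X$ is locally
linear, so is $B\otimes X$.
\item If $X\equiv_kY$ as colored graphs, then $B\otimes X\equiv_kB\otimes Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over each triangle of $B$ lies a copy of $X$, and these copies partition the edges of
$B\otimes X$. Every triangle of $B\otimes X$ projects onto a triangle of $B$, so it lies in one
copy. This proves Part~1. For Part~2, Duplicator follows her strategy for $X$ and $Y$ in the
second coordinate. When it prescribes a bijection $f$, which necessarily preserves colors, she
plays $(b,x)\mapsto(b,f(x))$; cf.\ \cite[Lemma 6.3]{AFKV}.
\end{proof}

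\begin{lemma}\label{lem:rs}\hfill
\begin{enumerate}
\item There is a $3$-colored locally linear $n$-vertex graph with at least $\frac29\rs(n)$
triangles.
\item $\rs(nn')\ge\frac4{81}\,\rs(n)\,\rs(n')$.
\item $\rs(s)\ge\frac12(s/n)^3\,\rs(n)$ for $6\le s\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For Part~1, color an extremal graph at random and keep the triangles with three colors. Part~2
then follows from Lemma~\ref{lem:product}. For Part~3, keep the triangles inside a random set of
$s$ vertices, and note that $s(s-1)(s-2)\ge s^3/2$.
\end{proof}

As a warm-up, let $X$ be the square of the cycle $C_9$. It is $3$-colorable, and its nine
triangles are arranged in a cycle, with only consecutive ones sharing an edge. Thus $\rho(X)=4$
and $\rho_f(X)=9/2$, and the two lemmas give $\AIG(9n)\ge\rs(n)/9$. In the next section we
prove a converse: up to a logarithmic factor, a large gap always comes from a dense locally
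linear graph.

\section{The additive integrality gap}\label{s:gap}

\subsection{Rounding a spread fractional matching}

We need a polynomial error term in the nibble. Such bounds are well known, and we prove one in
the form that we use.

\begin{lemma}\label{lem:nibble}
Let $\calH$ be a $3$-uniform hypergraph on $N$ vertices in which any two hyperedges share at
most one vertex. If $x$ is a fractional matching with all weights at most $\alpha\le1$, then
$\nu(\calH)\ge|x|-O(\alpha^{1/8}N)$.
\end{lemma}

\begin{proof}
We first analyze one round, with parameters $0<\beta\le1/2$ and $p=1-\beta$. Select each
hyperedge $f$ independently with probability $\beta x_f$. The selected hyperedges that meet no
other selected one form a matching $M$, and $\bE|M|\ge\beta(1-3\beta)|x|$.

A vertex $u$ lies in no selected hyperedge with probability
$p_u=\prod_{f\ni u}(1-\beta x_f)\ge p$. Give $u$ an independent coin with success probability
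$p/p_u$. Say that $u$ \emph{survives} if it lies in no selected hyperedge and its coin
succeeds; this has probability exactly $p$. A hyperedge $e$ survives if its three vertices do.
Since only $e$ itself contains two of them, this has probability $p^3(1-\beta x_e)^{-2}$. Give
each surviving $e$ the weight $x'_e=x_e/p^2$. Then $\bE|x'|\ge p|x|$.

Condition on the survival of a vertex $v$. Its load $Z_v$ under $x'$ has mean
$\sum_{e\ni v}x_e(1-\beta x_e)^{-2}\le1+O(\alpha)$, and it is a function of the remaining
independent bits. Let $x_{uv}$ be the weight of the hyperedge through $u$ and $v$, or $0$ if
there is none. Then $x_{uv}\le\alpha$ and $\sum_{u\ne v}x_{uv}\le2$. The bit of a hyperedge
$f\not\ni v$ changes $Z_v$ by at most $4\sum_{u\in f}x_{uv}$, and the coin of $u$ changes it by
at most $4x_{uv}$. By the Efron-Stein inequality,
\[
\operatorname{Var}Z_v\le16\sum_{f\not\ni v}\beta x_f\Big(\sum_{u\in f}x_{uv}\Big)^2
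+16\sum_{u\ne v}x_{uv}^2=O(\alpha).
\]
So the expected excess of $Z_v$ over $1$ is $O(\sqrt\alpha)$. Decreasing weights at the
overloaded vertices, we get a fractional matching $x''$ on the surviving vertices, with weights
at most $\alpha/p^2$, such that
\begin{equation}\label{eq:round}
\bE\big(|M|+|x''|\big)\ge|x|-O(\beta^2+\sqrt\alpha)\,N.
\end{equation}

Now set $\beta=\alpha^{1/8}$. We can assume that $\beta\le1/2$, as otherwise the lemma is
trivial. Perform $T=\lceil\beta^{-1}\ln\beta^{-1}\rceil$ rounds, each on the survivors of the
previous one. We have $\beta^2/e\le p^T\le\beta$, so all weights remain at most
$\alpha p^{-2T}\le e^2\beta^4<1$. After $i$ rounds the expected number of survivors is $p^iN$.
By (\ref{eq:round}), the total expected loss is $O(\beta^2)\sum_ip^iN=O(\beta N)$. The last
fractional matching has expected weight at most $p^TN\le\beta N$. Therefore, the union of the
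$T$ matchings has expected size at least $|x|-O(\beta N)$.
\end{proof}

\subsection{From a dual solution to an unweighted graph}

For a weighting $w$ of the edges and a triangle $t$, we write $w(t)=\sum_{e\in t}w(e)$.

\begin{lemma}\label{lem:lift}
Let $G$ be an $n$-vertex graph, and let $D$ and $q$ be positive integers. There is a graph $G'$
on $N=6qn$ vertices, with each edge in at most $Dq$ triangles, such that
\[
\frac{\rho_f(G)-\rho(G)}{n^2}\le108\,\frac{\rho(G')}{N^2}+\frac1{2q}+O(D^{-1/8}).
\]
\end{lemma}

\begin{proof}
Let $x$ be an optimal fractional packing of $G$ subject to the additional constraints
$x_t\le1/D$. By Lemma~\ref{lem:nibble},
\begin{equation}\label{eq:spread}
\rho(G)\ge|x|-O(D^{-1/8}n^2).
\end{equation}
The dual LP minimizes $\sum_ey(e)+\frac1D\sum_tz_t$ over $y,z\ge0$ with $y(t)+z_t\ge1$ for all
triangles $t$. Take an optimal solution; then $\sum_ey(e)\le|x|$. If $y(t)<1$, then $z_t>0$, and
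so $x_t=1/D$ by complementary slackness. Hence each edge lies in at most $D$ triangles with
$y(t)<1$.

Set $w(e)=\min\{q,\lceil q\,y(e)\rceil\}$. Call a triangle $t$ \emph{light} if $w(t)<q$, and call
$\delta(t)=q-w(t)$ its \emph{deficit}. A light triangle has $y(t)<1$, so each edge lies in at
most $D$ light triangles. Go through the light triangles in order of nonincreasing deficit, and
select greedily an edge-disjoint family $M$. Every light triangle shares an edge with a member of
$M$ whose deficit is at least as large. Thus, if we add $\delta(t)$ to the weight of each edge of
each $t\in M$, all triangles get weight at least $q$. By weak duality,
\begin{equation}\label{eq:dual}
\rho_f(G)\le|x|+\frac{n^2}{2q}+\frac3q\sum_{t\in M}\delta(t).
\end{equation}

We now define $G'$ on the vertex set $V(G)\times\bZ_3\times\bZ_{2q}$. Let $\kappa_0=q-1$ and
$\kappa_1=\kappa_2=0$. For each $t\in M$, name its vertices $v_0,v_1,v_2$. For $i\in\bZ_3$ and
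$e=v_iv_{i+1}$, join
\[
(v_i,\,i,\,s)\quad\text{to}\quad(v_{i+1},\,i+1,\,s+w(e)+a-\kappa_i)
\]
for all $s\in\bZ_{2q}$ and all integers $0\le a<\delta(t)$. Call $a$ the \emph{offset} and
$w(e)+a$ the \emph{length} of this edge. All lengths lie between $0$ and $q-1$.

A triangle of $G'$ has one vertex in each of the three layers, and it projects onto a triangle
$t'$ of $G$. The sum of its lengths is congruent to $q-1$ modulo $2q$ and is at most $3q-3$, so
it equals $q-1$. Thus $t'$ is light. Given an edge of $G'$, there are at most $D$ choices for $t'$,
and then at most $q$ choices for the third vertex. So each edge lies in at most $Dq$ triangles.

Conversely, let $t\in M$, $s\in\bZ_{2q}$, and $0\le a\le(\delta(t)-1)/2$. Start at $(v_0,0,s)$ and
follow the edges over $t$ with offsets $a$, $a$, and $\delta(t)-1-2a$. Their lengths add up to
$q-1$, so they form a triangle. Any one of its edges determines $t$, $a$, and $s$. Hence these
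triangles are edge-disjoint, and
\[
\rho(G')\ge\sum_{t\in M}2q\,\lceil\delta(t)/2\rceil\ge q\sum_{t\in M}\delta(t).
\]
The last term of (\ref{eq:dual}) is therefore at most $3\rho(G')/q^2=108\,n^2\rho(G')/N^2$. It
remains to subtract (\ref{eq:spread}).
\end{proof}

The thickness of the lift over $t$ is proportional to $\delta(t)$. This is what allows one graph
$G'$ to account for deficits of all sizes.

\subsection{Graphs with few triangles on each edge}

\begin{lemma}\label{lem:sample}
Let $n_0\ge6$ be an integer with $\widehat{\rs}(n_0)\le\varepsilon$. If $G'$ has
$N\ge6\Delta n_0$ vertices and each of its edges lies in at most $\Delta$ triangles, where
$\Delta\ge1$ is an integer, then $\rho(G')\le168\,\varepsilon N^2(1+\log_2\Delta)$.
\end{lemma}

\begin{proof}
Consider a graph on $N$ vertices with $T$ triangles and at most $d$ triangles on each edge, where
$1\le d\le\Delta$. Choose a random set $S$ of $s=\lfloor N/(6d)\rfloor\ge n_0$ vertices. A given
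triangle lies in $S$ with probability at least $s^3/(2N^3)$. Given that it does, the expected
number of other triangles in $S$ sharing an edge with it is at most $3ds/N\le1/2$. The triangles
in $S$ that share no edge with another triangle in $S$ form a locally linear graph. Consequently,
$Ts^3/(4N^3)\le\rs(s)\le\varepsilon s^2$. Since $s\ge N/(7d)$, we get $T\le28\,\varepsilon dN^2$.

It follows that at most $6T/d\le168\,\varepsilon N^2$ edges lie in more than $d/2$ triangles.
Deleting them replaces $d$ by $\lfloor d/2\rfloor$. Starting with $d=\Delta$, we destroy all
triangles of $G'$ in at most $1+\log_2\Delta$ such steps. Every triangle of a packing contains a
deleted edge.
\end{proof}

\begin{theorem}\label{thm:gap}
Let $0<\varepsilon\le1/2$, and let $n_0\ge6$ be an integer such that $\rs(N)\le\varepsilon N^2$
for all $N\ge n_0$. Then
\[
\AIG(n)=O\big(\varepsilon\log(1/\varepsilon)\big)\,n^2\qquad\text{for all }
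n\ge n_0\lceil\varepsilon^{-8}\rceil.
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:lift} with $D=\lceil\varepsilon^{-8}\rceil$ and
$q=\lceil\varepsilon^{-1}\rceil$. As $N=6qn\ge6Dq\,n_0$, Lemma~\ref{lem:sample} applies to $G'$
with $\Delta=Dq$.
\end{proof}

\section{Twisted linear systems}\label{s:twist}

All our equivalent graphs come from one construction. Fix an integer $d\ge5$, a prime $q$ with
$d^2\le q\le2d^2$, and a multiple $m$ of $d$. Let $R\subseteq\bF_q^d$ be the Reed-Solomon code
obtained by evaluating the polynomials of degree at most $3$ at $d$ distinct points. It has $q^4$
words, including all constant ones, and every nonzero word of $R^\perp$ has at least $5$ nonzero
entries.

A \emph{system} has $m$ variables and $m$ constraints. Each constraint $C$ is a list of $d$
distinct variables, and each variable occurs in exactly $d$ constraints. A pair $(C,x)$ with
$x\in C$ is an \emph{incidence}. A \emph{twist} $b$ gives each constraint a vector
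$b_C\in\bF_q^d$, and the assignments that it allows on $C$ are those in $A_b(C)=b_C+R$. For the
zero twist, the zero assignment is allowed everywhere. Put $s_0=m/(100d^4)$.

\begin{lemma}\label{lem:system}
There are a system and a twist $b$ with the following properties.
\begin{enumerate}
\item Any $s\le s_0$ constraints together contain at least $(d-2)s$ variables.
\item For every assignment $g$ to the variables and every choice of $a_C\in A_b(C)$ for all $C$,
fewer than $10m$ incidences $(C,x)$ satisfy $a_C(x)=g(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $i\le d$ independently, partition the constraints at random into $m/d$ groups of size
$d$. Each group is a variable, which is the $i$-th variable of its members. Fix $s\le s_0$
constraints and expose their $ds$ variables one by one. Each of them repeats an earlier one with
conditional probability at most $ds/(m-s)\le2ds/m$. The probability that some $s$ constraints
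have $2s$ repetitions is thus at most
\[
\binom ms\binom{ds}{2s}\Big(\frac{2ds}m\Big)^{2s}\le\Big(\frac{e^3d^4s}m\Big)^s\le4^{-s}.
\]
The sum over $s\ge1$ is less than $1$, which gives Part~1.

Choose $b$ uniformly at random. There are $q^{5m}$ ways to choose $g$ and the codewords
$a_C-b_C$. For each choice, the $dm$ incidences agree independently with probability $1/q$. At
least $10m$ of them agree with probability at most $(ed/(10q))^{10m}<q^{-5m}$. This gives Part~2.
\end{proof}

Fix such a system and twist. An assignment $f$ to a set $U$ of variables is \emph{consistent} if
$f|_C\in A_b(C)$ for every constraint $C$ whose variables all belong to~$U$.

\begin{definition}\label{def:pair}
Graphs $X_0$ and $X_b$ form a \emph{twisted pair} if the following holds. Their vertex sets are
partitioned into \emph{fibers} $X_0^z$ and $X_b^z$, with the same indices $z$. Each $z$ has a
\emph{support} $U_z$ of at most $d$ variables, and each consistent assignment to $U_z$ defines a
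bijection $X_0^z\to X_b^z$. For all $z,z'$, possibly equal, and each consistent assignment to
$U_z\cup U_{z'}$, the two bijections defined by its restrictions preserve adjacency and
non-adjacency between the fibers $z$ and~$z'$.
\end{definition}

\begin{lemma}\label{lem:twist}
If $m\ge200\,d^5(k+1)$, then $X_0\equiv_kX_b$ for every twisted pair, even if the fibers are
colored by their indices.
\end{lemma}

\begin{proof}
Consider families $\lambda=(\lambda_C)_C$ of words in $R^\perp$. The \emph{size} of $\lambda$ is
the number of nonzero $\lambda_C$. Regard $\lambda_C$ as a vector indexed by all variables that
vanishes outside $C$, and put $\partial\lambda=\sum_C\lambda_C$ and
$b(\lambda)=\sum_C\langle\lambda_C,b_C\rangle$.

If $\lambda$ has size $s\le s_0$, then $\partial\lambda$ has at least $s$ nonzero entries. Indeed,
the $s$ words have at least $5s$ nonzero entries in total. By Lemma~\ref{lem:system}(1), at most
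$4s$ incidences of the $s$ constraints involve a variable shared by two or more of them. The other
nonzero entries cannot cancel.

For $|U|\le s_0/2$, let $\Lambda_U$ be the set of all $\lambda$ of size at most $s_0$ such that
$\partial\lambda$ vanishes outside $U$. Each of them actually has size at most $s_0/2$. Therefore
$\Lambda_U$ is a vector space, and $\partial$ is injective on it. Call an assignment $f$ to $U$
\emph{good} if $\langle\partial\lambda,f\rangle=b(\lambda)$ for all $\lambda\in\Lambda_U$. The
empty assignment is good, and so is any restriction of a good assignment. Considering families of
size $1$, we see that good assignments are consistent.

A good $f$ on $U$ extends to a good assignment on any $U'\supseteq U$ with $|U'|\le s_0/2$. To see
this, take the linear functionals $\langle\cdot,f\rangle$ on $\bF_q^U$ and
$\partial\lambda\mapsto b(\lambda)$ on $\partial\Lambda_{U'}$. They agree on the intersection of
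these spaces, which is $\partial\Lambda_U$. So they have a common extension to $\bF_q^{U'}$.

Duplicator maintains a good assignment on the union of the supports of the pebbled fibers, such
that paired pebbles correspond under the bijections that it defines. This union has at most
$(k+1)d\le s_0/2$ variables. When a pair is lifted, she restricts the assignment to the union $U$
of the remaining supports. For each $z$ separately, she extends it to a good assignment on
$U\cup U_z$ and uses the resulting bijection on the fiber $z$. Wherever Spoiler plays, the invariant
is restored. By Definition~\ref{def:pair}, the pebbles always form a partial isomorphism.
\end{proof}

\section{Invariance ratio and invariance difference}\label{s:inv}

\subsection{Triangle packing: Invariance ratio}

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ such that, for every $k\ge1$, there are $3$-colored graphs $X\equiv_kY$
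with at most $k/c$ vertices satisfying
\[
\rho(X)\ge\rho(Y)+k\qquad\text{and}\qquad\rho(X)\ge(1+c)\,\rho(Y).
\]
There are also graphs $X'\equiv_kY'$ with $O(k)$ vertices and $\pi(X')\ge(1+c)\,\pi(Y')>0$.
\end{theorem}

\begin{proof}
Take $d=20$, $q=401$, and $m=200\,d^5(k+1)$. We define a set system $\calS_b$ and a graph $X_b$;
the zero twist gives $\calS_0$ and $X_0$ in the same way.

A \emph{conflict} at a variable $x$ is a pair $\{(C,v),(C',v')\}$, labeled by $x$, where $C\ne C'$
both contain $x$ and $v\ne v'$ are in $\bF_q$. The elements of $\calS_b$ are the constraints and the
conflicts. For each $C$ and $a\in A_b(C)$, there is a set $S(C,a)$. It consists of $C$ and, for each
$x\in C$, of all conflicts at $x$ containing $(C,a(x))$. All sets have the same constant size $\ell$.
List the elements of $S(C,a)$ as $e_0,\dots,e_{\ell-1}$, starting with $C$ and ordering the conflicts
lexicographically by $(x,C',v'-v)$.

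The sets $S(C,a)$ and $S(C',a')$ are disjoint exactly when $C\ne C'$ and the assignments $a$ and $a'$
agree on their common variables. Hence $\nu(\calS_0)=m$, while Lemma~\ref{lem:system}(2) gives
$\nu(\calS_b)<10m/d=m/2$.

To build $X_b$, represent the elements by vertex-disjoint edges, called \emph{spines}, each with ends
of colors $1$ and $0$. For each set, add a \emph{strip}. This is the square of a path
$p_1\dots p_{6\ell-3}$, where $p_j$ has color $j\bmod3$ and the edge $p_{6i+1}p_{6i+3}$ is identified
with the spine of $e_i$. No edge joins two different spines. Thus the strips are induced subgraphs,
every triangle lies in a strip, and two strips share no edges other than spines.

The triangles of a strip are $T_j=p_jp_{j+1}p_{j+2}$ for $1\le j\le6\ell-5$, and only consecutive ones
share an edge. So a packing contains at most $3\ell-2$ of them. Equality requires all $T_j$ with odd
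$j$, which use all spines of the strip. The $3\ell-3$ triangles with even $j$ use no spine. It follows
that
\[
\rho(X_b)=(3\ell-3)\,mq^4+\nu(\calS_b),
\]
and likewise for $X_0$. Therefore $\rho(X_0)-\rho(X_b)>m/2\ge k$, and both graphs have $O(m)$ vertices
and edges.

The graphs form a twisted pair with three kinds of fibers. For each $C$ and $j$, the non-spine vertices
$p_j$ of the strips of $C$ form a fiber with support $C$. An assignment $f$ acts on it by
$a\mapsto a+f|_C$. For each $x$ and each color, the ends of this color of the spines of conflicts at $x$
form a fiber with support $\{x\}$. Here $f$ acts by adding $f(x)$ to both $v$ and $v'$. The remaining
vertices are singleton fibers with empty support. These translations take the $i$-th element of $S(C,a)$
to the $i$-th element of $S(C,a+f|_C)$, as Definition~\ref{def:pair} requires. By Lemma~\ref{lem:twist},
we can take $X=X_0$ and $Y=X_b$.

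For the last claim, take $X\equiv_{2k+1}Y$ as above. Let $X'$ be the graph on $E(X)$ in which two edges
are adjacent if they lie in a common triangle, and define $Y'$ similarly. As $X$ contains no $K_4$, the
triangles of $X'$ are the edge sets of the triangles of $X$. So $\pi(X')=\rho(X)$ and $\pi(Y')=\rho(Y)$.
Orient the edges according to the colors of their ends. Then each pebble on $X'$ or $Y'$ is simulated by
two pebbles on $X$ or $Y$, which shows that $X'\equiv_kY'$.
\end{proof}

We now bound the ratio from above. The algorithm cannot choose a packing on which to run local search.
Nevertheless, the analysis of local search goes through if one of the two packings being compared lives
in an equivalent graph.

\begin{theorem}\label{thm:upper}
If $k\ge2$ and $G\equiv_kH$, then $\rho(G)\le\big(\frac32+O(1/\log k)\big)\rho(H)$.
\end{theorem}

\begin{proof}
Since $\rho(G)\le\rho_f(H)\le3\rho(H)$, we can assume that $k$ is large. Fix maximum packings $O$ in $G$
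and $M$ in~$H$.

\emph{Step 1: a local version of the bound of \cite{HurkensS}.}
Let $Q$ be any packing in $H$. Form the bipartite graph between $Q$ and $M$ in which triangles with a
common edge are adjacent. Its degrees are at most $3$. Since $M$ is maximum, Hall's condition holds, and
so $Q$ can be matched into $M$.

In each of $T$ rounds, remove every remaining $t\in Q$ that has exactly one remaining neighbor, together
with this neighbor. By induction, that neighbor is the partner of $t$ in the matching, and each remaining
$t$ keeps its partner. For $i\le T$, consider the following rule. If $t\in Q$ is removed in the first $i$
rounds, it sends one unit to its partner. Otherwise it splits one unit equally among its neighbors present
at the start of round $i$, of which there are at least two. A triangle $u\in M$ then receives at most $2$
if it is removed in round $i$, and at most $3/2$ otherwise.

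Let $\phi_Q(t,u)$ be the amount sent from $t$ to $u$, averaged over $i$, with $\phi_Q(t,u)=0$ for
$t\notin Q$. For all triangles $t$ of $H$ and all $u\in M$,
\begin{equation}\label{eq:transport}
\sum_{u'\in M}\phi_Q(t,u')=[t\in Q],\qquad\sum_{t'}\phi_Q(t',u)\le\frac32+\frac1{2T}.
\end{equation}
A \emph{query} to $Q$ names an edge of $H$, and its answer is the triangle of $Q$ on this edge, or
``none''. For a given $t$ or $u$, all terms of the corresponding relation in (\ref{eq:transport}) depend
only on a ball of radius $O(T)$ in the bipartite graph. Thus they are determined by a single decision tree
of depth $2^{O(T)}$. Choose $T=\Omega(\log k)$ so that this depth is at most $k/6$.

\emph{Step 2: answering queries with $O$.}
A \emph{record} $r$ is a set of at most $k/3$ queries with answers. Let $\bar u$ list the vertices occurring
in it. Choose a tuple $\bar v$ in $G$ of the same type as $\bar u$, uniformly at random. Let $P(r)$ be the
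probability that the map $\bar u\mapsto\bar v$ turns $r$ into a correct record for $O$. If $P(r)>0$, then $r$
is correct for some packing in $H$, namely the one formed by its answers.

If a further query $e$ is added to $r$, then $P(r)$ is the sum of $P$ over all its possible answers. Indeed, a
uniform tuple of a given type restricts to a uniform tuple of the restricted type, so we can assume that
$\bar u$ contains the ends of $e$. Group the common neighbors $w$ of these ends by the type of $(\bar u,w)$.
For each $\bar v$, a group corresponds to a group of the same size in $G$. The sum of $P$ over the answers from
one group is therefore the probability that $r$ is correct and the triangle of $O$ on the image of $e$ has its
third vertex in the corresponding group. Adding up all groups and the answer ``none'' gives $P(r)$.

Thus $P$ is a probability distribution on the leaves of any decision tree of depth at most $k/3$. If a function
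$\psi$ of packings is determined by a tree of depth at most $k/6$, let $\pE\psi$ be its mean under this
distribution. The value does not depend on the tree, because running two trees one after the other gives the
same records in either order. Hence both relations in (\ref{eq:transport}) remain true when $\pE$ is applied to
each term.

Finally, $\pE[t\in Q]$ is the fraction of the ordered triangles of $G$ having the type of $t$ that belong to
$O$. Since each type occurs equally often in the two graphs, $\sum_t\pE[t\in Q]=|O|$. We conclude that
\[
|O|=\sum_{t,u}\pE\,\phi_Q(t,u)\le\Big(\frac32+\frac1{2T}\Big)|M|.\qedhere
\]
\end{proof}

\subsection{Triangle packing: Invariance difference}

\begin{theorem}\label{thm:diff}
Let $c$ be the constant of Theorem~\ref{thm:lower}. For $2\le k\le cn/3$,
\[
\frac29\,k\cdot\rs\big(\lfloor cn/k\rfloor\big)\le\ID_k(n)\le\frac{4n^2\ln n}{k-1}.
\]
In particular, $\ID_k(n)=n^{2-o(1)}/k$ uniformly in this range.
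\end{theorem}

\begin{proof}
Take $X$ and $Y$ from Theorem~\ref{thm:lower}, and take $B$ on $\lfloor cn/k\rfloor$ vertices from
Lemma~\ref{lem:rs}(1). By Lemma~\ref{lem:product}, the graphs $B\otimes X$ and $B\otimes Y$, padded with
isolated vertices, give the lower bound. The last claim follows from the two bounds and~(\ref{eq:rs}).

For the upper bound (cf.\ \cite{DGNN}), let $G\equiv_kH$, let $A$ be the adjacency matrix of $G$, and put
$\Delta=2n\ln n/(k-1)$. Choose $k-1$ vertices of $G$ independently at random, and classify all vertices by their
adjacencies to the chosen ones. Two rows of $A$ differing in at least $\Delta$ places fall in the same class with
probability at most $n^{-2}$. So we can fix a choice for which this never happens.

Take a tuple of the same type in $H$. It defines classes of the same sizes, with the same numbers of edges within
and between them. Identify the vertex sets class by class. In a block of the adjacency matrices with $s$ entries
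and density $\theta$, the two matrices differ in at most $2s\min\{\theta,1-\theta\}\le4s\theta(1-\theta)$ entries.

The sum of $2s\theta(1-\theta)$ over all blocks is the expected number of pairs $(u,v)$ with $A_{uv}\ne A_{u'v'}$,
where $u'$ and $v'$ are independent random vertices from the classes of $u$ and $v$. Changing one index at a time,
we bound this number by $2n\Delta$. Thus the matrices differ in at most $4n\Delta$ entries, and the graphs in at
most $2n\Delta$ edges. Each edge changes $\rho$ by at most~$1$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Fix $k\ge2$ and write $\sigma=\widehat{\rs}(n)$. For all sufficiently large $n$,
\[
\Omega(\sigma)\le\widehat{\ID}_k(n)\le\widehat{\AIG}(n)\le\sigma\cdot e^{O(\sqrt{\ln(1/\sigma)})}.
\]
Moreover, if $n_0$ is sufficiently large, $\varepsilon\le1/2$, and $\widehat{\ID}_k(n_0)\le\varepsilon$, then
$\widehat{\AIG}\big(n_0\lceil\varepsilon^{-8}\rceil\big)=O(\varepsilon\log(1/\varepsilon))$.
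\end{theorem}

\begin{proof}
By Theorem~\ref{thm:diff} and Lemma~\ref{lem:rs}(3), $\ID_k(N)=\Omega(\rs(N))$ for large $N$. This gives the first
inequality, and the second is (\ref{eq:IDAIG}). It also shows that $\widehat{\ID}_k(n_0)\le\varepsilon$ implies
$\widehat{\rs}(n_0)\le K\varepsilon$ for a constant $K\ge1$. The last claim then follows from Theorem~\ref{thm:gap};
it is trivial if $K\varepsilon>1/2$.

For the third inequality, put $D=\lceil\sigma^{-8}\rceil$ and $n_0=\lfloor n/D\rfloor$. By (\ref{eq:rs}), we have
$\sigma\to0$ and $D=n^{o(1)}$, so $n_0\ge6$ for large $n$. If $N\ge n_0$, then $2DN\ge n$, and Lemma~\ref{lem:rs}(2)
together with (\ref{eq:rs}) gives
\[
\frac{\rs(N)}{N^2}\le\frac{81}4\cdot\frac{\rs(2DN)}{(2DN)^2}\cdot\frac{(2D)^2}{\rs(2D)}
\le\sigma\,e^{K'\sqrt{\ln(1/\sigma)}}
\]
for a constant $K'>0$. Denote the right-hand side by $\varepsilon$. For large $n$ we have
$\sigma\le\varepsilon\le1/2$, and hence $n\ge n_0\lceil\varepsilon^{-8}\rceil$. By Theorem~\ref{thm:gap},
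$\widehat{\AIG}(n)=O(\varepsilon\log(1/\varepsilon))$, which is the required bound.
\end{proof}

\subsection{Domination number}

\begin{theorem}\label{thm:dom}
For $1\le k\le n/3$,
\[
\ln(n/k)-O(\ln\ln(n/k))\le\IR_k(n)\le\ln(n/k)+2.
\]
\end{theorem}

\begin{proof}
\emph{Upper bound.}
Let $G\equiv_kH$ and $g=\gamma(H)$. If $g\le k$, then the existence of a dominating set of size $g$ is expressible
with $k+1$ variables, so $\gamma(G)\le g$; cf.\ \cite{PV}. Suppose that $g>k$. As $\gamma_f(G)=\gamma_f(H)\le g$, for
every set of vertices of $G$ some vertex dominates at least a $1/g$ fraction of it. After $\lceil g\ln(n/g)\rceil$
greedy steps, at most $g$ vertices remain undominated. Hence $\gamma(G)\le g(\ln(n/k)+2)$.

\emph{The construction.}
Let $L\ge3$ be an integer. Use the system of Section~\ref{s:twist} with $d=40L^5$ and $m=200\,d^5(k+1)$. For each
variable $x$, denote the constraints containing it by $C_{x,1},\dots,C_{x,d}$.

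Call a family $(I(v))_{v\in\bF_q}$ of subsets of $\{1,\dots,d\}$ \emph{thin} if $|I(v)|\le d/L$ for all $v$ and
$\sum_v|I(v)|\le d(L-1)$. A function $\omega\colon\bF_q\to\{1,\dots,d\}$ \emph{avoids} the family if
$\omega(v)\notin I(v)$ for all $v$. Since $1-u\ge e^{-u/(1-u)}$ for $0\le u<1$, a random function avoids a given thin
family with probability
\[
\prod_v\Big(1-\frac{|I(v)|}d\Big)\ge\exp\Big(-\frac{L-1}{1-1/L}\Big)=e^{-L}.
\]
There are at most $(qd+1)^{dL}$ thin families. By the union bound, there are functions $\omega_1,\dots,\omega_M$, with
$M=\lceil e^LdL\ln(qd+1)\rceil$, such that every thin family is avoided by one of them.

The graph $G_b$ consists of a clique and an independent set. The clique has the vertices $(C,a)$ with $a\in A_b(C)$.
The independent set has the vertices $(x,h,s)$, where $x$ is a variable, $1\le h\le M$, and $s\in\bF_q$. We join
\[
(x,h,s)\ \text{ to }\ (C_{x,j},a)\qquad\text{if and only if}\qquad\omega_h(a(x)-s)=j.
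\]
Define $G_0$ in the same way from the zero twist. The graphs form a twisted pair, with a fiber for each constraint and
for each variable. An assignment $f$ acts by $(C,a)\mapsto(C,a+f|_C)$ and $(x,h,s)\mapsto(x,h,s+f(x))$. So
$G_0\equiv_kG_b$ by Lemma~\ref{lem:twist}.

\emph{The domination numbers.}
The $m$ vertices $(C,0)$ dominate $G_0$, because $(x,h,s)$ is adjacent to $(C_{x,j},0)$ for $j=\omega_h(-s)$. We claim
that $\gamma(G_b)>(L-2)m$.

Suppose not. Every vertex of the independent set has a neighbor in the clique, so there is a dominating set of size at
most $(L-2)m$ inside the clique. It consists of a list $\calL_C\subseteq A_b(C)$ for each constraint $C$. Put
\[
I_x(v)=\{\,j : a(x)=v\text{ for some }a\in\calL_{C_{x,j}}\}.
\]
The average of $\sum_v|I_x(v)|$ over all $x$ is at most $d(L-2)$. By Markov's inequality, this sum is at most $d(L-1)$
for more than $m/L$ variables.

Call $x$ \emph{popular} if $|I_x(v)|>d/L$ for some $v$, and let $g(x)$ be such a value; define $g$ arbitrarily
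elsewhere. Assume that at least $m/L$ variables are popular. Then at least $md/L^2$ incidences $(C,x)$ have
$a(x)=g(x)$ for some $a\in\calL_C$. At most $m/(2L^2)$ lists are longer than $2L^3$, and they account for at most
$md/(2L^2)$ of these incidences. Choose $a_C$ uniformly from each nonempty list, and arbitrarily in $A_b(C)$ if the
list is empty. The expected number of incidences with $a_C(x)=g(x)$ is at least $md/(4L^5)=10m$, contrary to
Lemma~\ref{lem:system}(2).

So fewer than $m/L$ variables are popular, and for some $x$ the family $(I_x(v))_v$ is thin. Let $\omega_h$ avoid it.
A neighbor $(C_{x,j},a)$ of $(x,h,0)$ in the dominating set would give $\omega_h(a(x))=j\in I_x(a(x))$. Hence $(x,h,0)$
is not dominated, and the claim is proved.

\emph{The number of vertices.}
The graphs have $m(q^4+qM)\le k\,e^LL^K$ vertices, where $K$ is an absolute constant. Given $n$, take the largest $L$
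with $e^LL^K\le n/k$. Then $L\ge\ln(n/k)-O(\ln\ln(n/k))$. (If there is no such $L\ge3$, then $n/k$ is bounded and there
is nothing to prove.) Pad both graphs to $n$ vertices by enlarging the clique with vertices that have no neighbors
outside it. This affects neither the equivalence nor the domination numbers.
\end{proof}

\begin{corollary}
No parameter definable in FPC approximates $\gamma$ within a factor of $(1-\varepsilon)\ln n$, or $\rho$ within an
additive error of $n^{2-\varepsilon}$, for any $\varepsilon>0$. No such parameter approximates $\rho$ or $\pi$ within a
factor smaller than $1+c$.
\end{corollary}

\begin{proof}
Such a parameter is \WL k-invariant for some $k$. Apply Theorems \ref{thm:dom}, \ref{thm:diff}, and~\ref{thm:lower}.
\end{proof}

\section{Conclusion}

We have seen that the invariance method is essentially tight for the additive gap of triangle packing and for the
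multiplicative gap of domination, and that it remains so in every fixed dimension $k\ge2$. For the multiplicative gap
of triangle packing it is tight in dimension $2$ \cite{AFKV} but not in large dimensions. Whether the invariance ratio
at the WL dimension of a relaxation is always close to its integrality gap remains open for general parameters.

Two more specific questions are left as well. Theorem~\ref{thm:gap} loses a factor of $\log(1/\varepsilon)$, which comes
from the halving steps in Lemma~\ref{lem:sample}. Is this factor necessary? Also, by Theorems \ref{thm:lower} and
\ref{thm:upper}, the invariance ratio of $\rho$ tends to a limit in the interval $(1,3/2]$ as $k$ grows. We do not know
this limit, or whether it equals the best approximation ratio achievable in polynomial time.

\end{document}
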